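\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ssbull}{\raise.2ex\hbox{${\scriptscriptstyle\bullet}$}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\tZ}{{\widetilde Z}}
\newcommand{\hJ}{{\widehat{\mathcal J}}}
\newcommand{\hK}{{\widehat K}}
\newcommand{\Gr}{\hbox{\rm Gr}}

\begin{document}
\title[Bernstein-Sato Polynomials and Rational Singularities]
{Bernstein-Sato Polynomials and Rational Singularities of Arbitrary Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For an arbitrary ideal on a smooth variety, we compute from an embedded
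resolution the multiplicity of the maximal root of its Bernstein-Sato
polynomial, twisted by any function. We deduce a description of the
Mather-Jacobian multiplier ideal by $b$-functions. Without the complete
intersection hypothesis, the condition of Budur, Musta\c{t}\v{a} and Saito
on the maximal root turns out to characterize Mather-Jacobian canonical
singularities. A twisted form of it characterizes rational singularities
among all reduced Cohen-Macaulay varieties.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Budur, Musta\c{t}\v{a} and Saito [1] attached a Bernstein-Sato polynomial
to an arbitrary variety, and identified its maximal root by means of
multiplier ideals. For reduced complete intersections they showed that this
root and its multiplicity detect rational singularities. Two questions
remain there: what the multiplicity measures in general, and what becomes
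of the criterion for other varieties. We answer both.

Let $X$ be a smooth affine variety of dimension $n$, and let $Z$ be a closed
subscheme with ideal $I=(f_1,\dots,f_r)\ne 0,\cO_X$. For $g\in\cO_X$ we
denote by $b_{f,g}(s)$ the $b$-function of [1], see (1.1). Put
$b_f=b_{f,1}$, and let $\alpha'_f$ be the smallest root of $b_f(-s)$.

Choose a projective birational morphism $\pi:Y\to X$, an isomorphism
outside $Z$, such that $Y$ is smooth and $I\cO_Y=\cO_Y(-D)$ for a divisor
$D$ with simple normal crossing support. Write
$$
D=\sum_i m_iD_i,\qquad K_{Y/X}=\sum_i(a_i-1)D_i.
$$
For a rational number $\alpha>0$, let $D^\alpha$ be the sum of the $D_i$
with $\alpha m_i\in\bZ$, and put
$L^\alpha=\omega_{Y/X}(D^\alpha-[\alpha D])$. For $k\ge0$, let $S^\alpha_k$
be the reduced union of the intersections of $k+1$ distinct components of
$D^\alpha$. We set
$$
\cJ_k(X,\alpha Z)=\pi_{\ssbull}(I_{S^\alpha_k}L^\alpha)\subset\cO_X .
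$$
These ideals increase with $k$, from the multiplier ideal
$\cJ(X,\alpha Z)$ for $k=0$ to $\cJ(X,(\alpha-\vep)Z)$ for $k=n$, where
$0<\vep\ll1$.

\medskip\noindent
{\bf Theorem~1.}
{\it A function $g$ lies in $\cJ_k(X,\alpha Z)$ if and only if every root
of $b_{f,g}(-s)$ is at least $\alpha$, and $\alpha$ has multiplicity at
most $k$ as a root.}

\medskip
The case $k=0$ is [1], Cor.~2. The theorem shows in particular that the
$\cJ_k$ do not depend on $\pi$. It also supplies the multiplicities in
[1], Thm.~2.

\medskip\noindent
{\bf Corollary~1.}
{\it The multiplicity of $\alpha'_f$ as a root of $b_f(-s)$ is the largest
number of divisors $D_i$ with $a_i/m_i=\alpha'_f$ having a common point.
Hence it depends only on the integral closure of $I$, and it bounds the
order of $-\alpha'_f$ as a pole of the topological zeta function of $I$.}

\medskip\noindent
{\bf Corollary~2.}
{\it If $\alpha<\alpha'_f+1$ and
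$\cJ_{k-1}(X,\alpha Z)\ne\cJ_k(X,\alpha Z)$, then $(s+\alpha)^k$ divides
$b_f(s)$.}

\medskip
Assume now that $Z$ is reduced of pure codimension $c$. Let
$\sigma:\tZ\to Z$ be a resolution which factors through the Nash blow-up
and the blow-up of the Jacobian ideal. Let $\hK$ be the Mather discrepancy
divisor, and let $J$ be the divisor defined by the Jacobian ideal. The
Mather-Jacobian multiplier ideal [7] is
$$
\hJ_Z=\sigma_{\ssbull}\cO_{\tZ}(\hK-J),
$$
and $Z$ is called {\it MJ-canonical} if $\hK\ge J$. Such a variety is
normal and has rational singularities, and the converse holds for local
complete intersections, see [6], [7].

\medskip\noindent
{\bf Theorem~2.}
{\it We have $\cJ_1(X,cZ)\,\cO_Z=\hJ_Z$. Thus $\hJ_Z$ consists of the
restrictions to $Z$ of the functions $g$ satisfying
$$
\text{the roots of $b_{f,g}(-s)$ are at least $c$, and $c$ is at most a
simple root.}
\leqno(*)
$$}

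Recall that $b_Z(s)=b_f(s-c)$ is an invariant of $Z$ by [1], (2.5).
Restricting to a smooth point of $Z$ shows that it is divisible by $s$.

\medskip\noindent
{\bf Theorem~3.}
{\it A reduced equidimensional variety $Z$ is MJ-canonical if and only if
all the roots of $b_Z(s)/s$ are negative. In particular, this condition on
$b_Z(s)$ forces $Z$ to be normal and Cohen-Macaulay, with rational
singularities.}

\medskip
Outside the complete intersection case, the maximal root of $b_Z(s)$ and
its multiplicity do not decide rationality, see (4.2). To get a criterion
we use the lci-defect ideal $\fd_Z$ of [6], recalled in (3.4). It is the
unit ideal when $Z$ is a local complete intersection, so the next statement
contains [1], Thm.~4.

\medskip\noindent
{\bf Theorem~4.}
{\it A reduced equidimensional variety $Z$ has rational singularities if
and only if it is Cohen-Macaulay and $\fd_Z$ is generated by restrictions
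of functions satisfying $(*)$.}

\medskip
These results fall short of the main open problem on the roots, the strong
monodromy conjecture. Corollary~1 gives it with multiplicities for the
maximal pole only, and we prove nothing about the other poles. For recent
progress on those, see [2], [5], [9].

Sect.~1 collects what we need about $V$-filtrations. Theorem~1 and its
corollaries are proved in Sect.~2, and Theorems~2--4 in Sect.~3. Sect.~4
contains examples. In Sect.~5 we indicate which cases were known and where
the methods come from.

\medskip\noindent
{\bf Convention.}
The ground field is $\bC$, and $\pi_{\ssbull}$ denotes the direct image of
sheaves. The assertions are local, so we assume that $\omega_X$ is
generated by a section $\omega$.

\bigskip\bigskip
\centerline{\bf 1. $V$-filtration and multiplicities}

\bigskip\noindent
Here we express the multiplicity of the maximal root through the
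$V$-filtration, and compare the filtrations on $X$ and $Y$.

\medskip\noindent
{\bf 1.1.~Notation.}
Let $X'=X\times\bA^r$, with coordinates $t_1,\dots,t_r$ on the second
factor, and put $\partial_j=\partial/\partial t_j$. Let
$B_f=\cO_X[\partial_1,\dots,\partial_r]\delta$ be the direct image of the
$\cD$-module $\cO_X$ by the graph embedding of $f$. The sheaf $V^i\cD_{X'}$
is generated over $\cO_{X'}$ by the operators
$t^\mu\partial_t^\nu\partial_x^\gamma$ with $|\mu|-|\nu|\ge i$. Put
$s=-\sum_j\partial_jt_j$. This operator is $\cO_X$-linear, and it is
central in $\Gr_V^0\cD_{X'}$.

Let $V$ be the Kashiwara-Malgrange filtration of $B_f$ along
$X\times\{0\}$, indexed so that $s+\alpha$ is nilpotent on $\Gr_V^\alpha$.
Then $b_{f,g}(s)$ is the minimal polynomial of $s$ on
$$
\overline M_g=V^0\cD_{X'}\,g\delta/V^1\cD_{X'}\,g\delta .
$$
It does not depend on the generators of $I$, by [1], (2.2) and the proof of
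(2.5). By [1], Thm.~1 and (2.1.3), we have
$$
g\delta\in V^\alpha B_f\iff g\in\pi_{\ssbull}L^\alpha\iff
\text{the roots of $b_{f,g}(-s)$ are $\ge\alpha$}.
\leqno(1.1.1)
$$

\medskip\noindent
{\bf 1.2.~Lemma.}
{\it Assume $g\delta\in V^\alpha B_f$. Then $\alpha$ has multiplicity at
most $k$ as a root of $b_{f,g}(-s)$ if and only if
$(s+\alpha)^kg\delta\in V^{>\alpha}B_f$.}

\medskip\noindent
{\it Proof.}
The filtration induced by $V$ on $\overline M_g$ is finite ([1], (2.1)),
and $s$ has distinct eigenvalues on its graded pieces. So the multiplicity
is the nilpotency order of $s+\alpha$ on $\Gr_V^\alpha\overline M_g$. We
have $V^1\cD_{X'}\,g\delta\subset V^{\alpha+1}B_f$. Therefore
$\Gr_V^\alpha\overline M_g$ is the $\Gr^0_V\cD_{X'}$-submodule of
$\Gr_V^\alpha B_f$ generated by $g\delta$. As $s$ is central, the
nilpotency order can be tested on the generator.

\medskip\noindent
{\bf 1.3.~Lemma.}
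{\it Let $u$ be a section of $B_f$, and let $\pi^*u$ be its pull-back to
$\omega_{Y/X}\otimes B_{\pi^*f}
=\omega_{Y/X}[\partial_1,\dots,\partial_r]\delta$. If $\pi^*u$ lies in
$\omega_{Y/X}\otimes V^\beta B_{\pi^*f}$, then $u\in V^\beta B_f$.}

\medskip\noindent
{\it Proof.}
Let $M$ be the $0$-th cohomology of the $\cD$-module direct image of
$B_{\pi^*f}$ by $\pi\times id$. There is a natural $\cO_X$-linear morphism
$\pi_{\ssbull}(\omega_{Y/X}\otimes B_{\pi^*f})\to M$. It respects $V$,
because the $V$-filtration of $M$ is the one induced by that of
$B_{\pi^*f}$, see [1], (3.2) and (3.4). The trace morphism $M\to B_f$ is
$\cD_{X'}$-linear, so it respects $V$ as well. The composition is the
identity over $X\setminus Z$. Since $B_f$ has no $\cO_X$-torsion, the
composition sends $\pi^*u$ to $u$, and the lemma follows.

\bigskip\bigskip
\centerline{\bf 2. Proof of Theorem 1}

\bigskip\noindent
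We bound the multiplicity from above by a monomial calculation on $Y$, and
from below by estimating an integral.

\medskip\noindent
{\bf 2.1.~Proposition.}
{\it If $g\in\cJ_k(X,\alpha Z)$, then
$(s+\alpha)^kg\delta\in V^{>\alpha}B_f$.}

\medskip\noindent
{\it Proof.}
Pull-back commutes with $s$, so by (1.3) we may work near a point of $Y$.
Take coordinates such that the components of $D$ through the point are
$D_i=\{y_i=0\}$ for $i\le l$. Then $I\cO_Y$ is generated by
$h=\prod_{i\le l}y_i^{m_i}$.

The ideal of $S_k^\alpha$ is generated by the products of the equations of
all but at most $k$ of the components of $D^\alpha$ through the point.
Hence $\pi^*(g\omega)$ is an $\cO_Y$-linear combination of forms
$y^{e-1}dy$, where $y^{e-1}=\prod_{i\le l}y_i^{e_i-1}$ and
$$
e_i\ge\alpha m_i\ \text{for all $i$, with equality for at most $k$ indices.}
$$
For such an $e$ we have
$$
\prod_{i\le l}\partial_{y_i}^{m_i}\,(y^{e-1}h^{s+1})=
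\prod_{i\le l}\prod_{j=0}^{m_i-1}(m_is+e_i+j)\cdot y^{e-1}h^s .
$$
So the roots of $b_{\pi^*f,y^{e-1}}(-s)=b_{h,y^{e-1}}(-s)$ are at least
$\alpha$, and $\alpha$ has multiplicity at most $k$. By (1.1.1) and (1.2),
applied on $Y$, we get
$(s+\alpha)^ky^{e-1}\delta\in V^{>\alpha}B_{\pi^*f}$. This suffices, since
$s$ is $\cO_Y$-linear and $V^{>\alpha}$ is an $\cO_Y$-submodule.

\medskip\noindent
{\bf 2.2.~Proposition.}
{\it Let $g\in\pi_{\ssbull}L^\alpha$. If $\alpha$ has multiplicity at most
$k$ as a root of $b_{f,g}(-s)$, then $g\in\cJ_k(X,\alpha Z)$.}

\medskip\noindent
{\it Proof.}
Suppose that the section of $L^\alpha$ defined by $g$ does not vanish on
$S^\alpha_k$. Then it is nonzero at a point $y_0$ lying on exactly $k+1$
components of $D$, all of them in $D^\alpha$. Take analytic coordinates $x$
on a neighborhood $U$ of $\pi(y_0)$, with Lebesgue measure $dV$. Choose
$\varphi\in C_c^\infty(U)$ with $\varphi\ge0$ and $\varphi(\pi(y_0))>0$.
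Choose also a smooth function $\rho\ge0$ on $[0,\infty)$ which is $1$ on
$[0,1]$ and $0$ on $[2,\infty)$. For $\tau\ge1$ put
$$
\Phi_\tau(x,t)=\varphi(x)\rho(\tau|t|^2),\qquad
F(\tau)=\int_U|g|^2\,\Phi_\tau(x,f(x))\,dV .
$$
We shall obtain two incompatible estimates for $F$.

Near $y_0$ there are coordinates in which $\pi^*(g\,dx)$ is a unit times
$\prod_{i\le k+1}y_i^{\alpha m_i-1}dy$, and $|\pi^*f|$ is comparable to
$\prod_{i\le k+1}|y_i|^{m_i}$. Put $v_i=-m_i\log|y_i|^2$. Integrating over
a small polydisc only, we find positive constants $C,C',C''$ such that for
large $\tau$
$$
F(\tau)\ \ge\ C\int_{v_i\ge C',\ \sum v_i\ge\log\tau+C'}
e^{-\alpha\sum v_i}\,dv\ \ge\ C''\tau^{-\alpha}(\log\tau)^k .
\leqno(2.2.1)
$$

For the other estimate, associate with $u=\sum_\nu u_\nu\partial^\nu\delta$
the distribution on $U\times\bC^r$ given by
$$
\langle u,\Phi\rangle=\sum_\nu\int_U\overline g\,u_\nu\cdot
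\bigl((-\partial_t)^\nu\Phi\bigr)(x,f(x))\,dV .
$$
This assignment commutes with holomorphic differential operators, and
$F(\tau)=\langle g\delta,\Phi_\tau\rangle$. The transpose of $s$ is
$\sum_jt_j\partial_j$, which acts as $\tau\partial_\tau$ on functions of
$\tau|t|^2$. By the hypothesis and (1.1.1), there is a relation
$$
(s+\alpha)^kq(s)\,g\delta=Pg\delta,\qquad P\in V^1\cD_{X'},
$$
where the roots of $q$ are smaller than $-\alpha$. Consequently
$$
(\tau\partial_\tau+\alpha)^kq(\tau\partial_\tau)F(\tau)=
\langle g\delta,P^*\Phi_\tau\rangle .
\leqno(2.2.2)
$$
The transpose $P^*$ again lies in $V^1$. So $P^*\Phi_\tau$ is uniformly
$O(\tau^{-1/2})$, and it is supported where $\tau|t|^2\le2$.

Since $g\in\pi_{\ssbull}L^\alpha$, the function $|g|^2|f|^{-2\beta}$ is
locally integrable for $0<\beta<\alpha$. The integral of $|g|^2$ over
${\rm supp}\,\varphi\cap\{\tau|f|^2\le2\}$ is therefore $O(\tau^{-\beta})$.
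Taking $\beta>\alpha-1/4$, we see that (2.2.2) is $O(\tau^{-\alpha-1/4})$.

Put $G(w)=e^{\alpha w}F(e^w)$. We have shown that
$$
q(\partial_w-\alpha)\,\partial_w^kG=O(e^{-w/4})\qquad(w\to\infty).
$$
The roots of the polynomial $q(z-\alpha)$ are negative. Solving for one
linear factor at a time gives $\partial_w^kG\to0$, and hence $G=o(w^k)$.
This contradicts (2.2.1).

\medskip\noindent
{\bf 2.3.~Proof of Theorem~1.}
By (1.1.1), either side of the equivalence implies
$g\in\pi_{\ssbull}L^\alpha$, and this in turn implies that the roots of
$b_{f,g}(-s)$ are at least $\alpha$. One direction now follows from (2.1)
and (1.2), and the other is (2.2).

\medskip\noindent
{\bf 2.4.~Proof of Corollary~1.}
Let $\alpha=\alpha'_f=\min_i a_i/m_i$. The section $1$ of $L^\alpha$ has
divisor $\sum_i(a_i-\lceil\alpha m_i\rceil)D_i$. So it is nonzero somewhere
on $S_k^\alpha$ exactly when there are $k+1$ divisors with $a_i=\alpha m_i$
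having a common point. Theorem~1 gives the first assertion.

The divisor $D$ is unchanged if $I$ is replaced by its integral closure.
Finally, the topological zeta function is a linear combination of the
products $\prod_{i\in S}(m_is+a_i)^{-1}$ with
$\bigcap_{i\in S}D_i\ne\emptyset$. This gives the last assertion.

\medskip\noindent
{\bf 2.5.~Proof of Corollary~2.}
Write $b_f(s)=(s+\alpha)^lq(s)$ with $q(-\alpha)\ne0$, and let
$g\in\pi_{\ssbull}L^\alpha$. Then
$$
b_f(s)g\delta=g\,b_f(s)\delta\in V^1\cD_{X'}\delta\subset
V^{\alpha'_f+1}B_f\subset V^{>\alpha}B_f .
$$
As $q(s)$ is invertible on $\Gr_V^\alpha B_f$, we get
$(s+\alpha)^lg\delta\in V^{>\alpha}B_f$. So $g\in\cJ_l(X,\alpha Z)$ by
(1.2) and Theorem~1. Thus the $\cJ_j(X,\alpha Z)$ are all equal for
$j\ge l$, which forces $k\le l$.

\bigskip\bigskip
\centerline{\bf 3. Proofs of Theorems 2--4}

\bigskip\noindent
Throughout this section $Z$ is reduced of pure codimension $c$. We pass
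from $X$ to $Z$ by taking residues.

\medskip\noindent
{\bf 3.1.~The conormal bundle on $\tZ$.}
We may choose $\sigma$ so that the quotient $\cN$ of $\sigma^*(I/I^2)$ by
its torsion is locally free of rank $c$. Let $\cQ$ be the image of
$\sigma^*\Omega^1_X$ in $\Omega^1_{\tZ}$, and let $\cK$ be the kernel of
$\sigma^*\Omega_X^1\to\cQ$. Both are locally free, since $\sigma$ factors
through the Nash blow-up.

By the definition of $\hK$ we have $\det\cQ=\omega_{\tZ}(-\hK)$. The
differential gives an injection $\cN\to\cK$. The zero divisor of its
determinant is defined by the $c\times c$ minors of the Jacobian matrix of
$f$, and so it equals $J$. Hence $\det\cN=\det\cK(-J)$. Since
$\det\cK\otimes\det\cQ=\sigma^*\omega_X$, we obtain
$$
\sigma_{\ssbull}(\omega_{\tZ}\otimes\det\cN)=\hJ_Z\otimes\omega_X .
\leqno(3.1.1)
$$
Both sides are regarded as sheaves of rational sections of $\omega_X|_Z$,
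using the adjunction formula on the smooth locus of $Z$.

\medskip\noindent
{\bf 3.2.~Proof of Theorem~2.}
By Theorem~1 we are free to choose $\pi$. Take it to be the blow-up of $I$
near the generic points of $Z$. Let $E$ be the sum of the components of $D$
which dominate a component of $Z$. After further blow-ups these are
disjoint, so $E$ is smooth.

We first claim that
$$
\pi_{\ssbull}\omega_E(-cD)=\hJ_Z\otimes\omega_X .
\leqno(3.2.1)
$$
Let $p:\bP(\cN)\to\tZ$ be the bundle of rank one quotients. The functions
$f_j$ define proper morphisms from $E$ and from $\bP(\cN)$ to
$X\times\bP^{r-1}$. Both are birational onto the closure of the
projectivized normal bundle of the smooth locus of $Z$. The sheaf $\cO(1)$
pulls back to $\cO_E(-D)$ and to $\cO_{\bP(\cN)}(1)$ respectively.

The direct image of the canonical sheaf does not depend on the resolution.
So $\omega_E(-cD)$ and $\omega_{\bP(\cN)}(c)$ have the same direct image on
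$X$. But $\omega_{\bP(\cN)}(c)=p^*(\omega_{\tZ}\otimes\det\cN)$, and the
claim follows from (3.1.1). Under (3.2.1), the residue along $E$ of
$\pi^*(g\omega)$, viewed as a rational section of $\omega_Y(E-cD)$,
corresponds to $g\omega|_Z$ up to sign. It is enough to check this at the
generic points of $Z$, where $\pi$ is the blow-up of a smooth center.

Now let $g\in\cJ_1(X,cZ)$. As $c$ is an integer, $D^c=D_{\rm red}$. So
$\pi^*(g\omega)$ is a section of $\omega_Y(D_{\rm red}-cD)$ which vanishes
on the pairwise intersections of the components of $D$. Its residue along
$E$ then has no pole along $E\cap(D_{\rm red}-E)$, that is, it is a section
of $\omega_E(-cD)$. By (3.2.1) we get $g|_Z\in\hJ_Z$.

For the reverse inclusion, consider the exact sequence
$$
0\to\omega_Y(-cD)\to\omega_Y(E-cD)\to\omega_E(-cD)\to0 .
$$
Since $\cO_Y(-D)$ is generated by the $\pi^*f_j$, we have
$R^1\pi_{\ssbull}\omega_Y(-cD)=0$ by local vanishing ([13], Thm.~9.4.1).
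Hence every section of $\hJ_Z\otimes\omega_X$ is the residue of a section
of $\omega_Y(E-cD)$. As $E\le cD$, the latter has the form
$\pi^*(g\omega)$ with $g\in\cO_X$. As a section of
$\omega_Y(D_{\rm red}-cD)$ it vanishes on $D_{\rm red}-E$. This divisor
contains $S^c_1$, because $E$ is smooth. So $g\in\cJ_1(X,cZ)$.

This proves the first assertion, and the second follows from Theorem~1.

\medskip\noindent
{\bf 3.3.~Proof of Theorem~3.}
The condition on $b_Z(s)$ is $(*)$ for $g=1$. By Theorem~1 it means that
$\cJ_1(X,cZ)=\cO_X$. This ideal is trivial outside $Z$, so the condition is
equivalent to $1\in\cJ_1(X,cZ)\cO_Z$. By Theorem~2 this says that
$1\in\hJ_Z$, that is, $\hK\ge J$. For the last assertion, see [6], [7].

\medskip\noindent
{\bf 3.4.~The lci-defect ideal.}
The sheaf $\omega_Z={\mathcal Ext}^c_{\cO_X}(\cO_Z,\omega_X)$ is
torsion-free on $Z$, and we regard its sections as rational top forms. For
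$\eta\in\omega_Z$ and $A=(j_1,\dots,j_c)$, define a function $g_{\eta,A}$
on the smooth locus of $Z$ by
$$
df_{j_1}\wedge\dots\wedge df_{j_c}\wedge\eta=g_{\eta,A}\,\omega|_Z .
$$
The ideal $\fd_Z$ is generated by the $g_{\eta,A}$.

\medskip\noindent
{\bf 3.5.~Proof of Theorem~4.}
By (3.1.1), the function $g_{\eta,A}$ lies in $\hJ_Z$ if and only if
$$
\sigma^*\eta\otimes(f_{j_1}\wedge\dots\wedge f_{j_c})
$$
is a regular section of $\omega_{\tZ}\otimes\det\cN$. The sections
$f_{j_1}\wedge\dots\wedge f_{j_c}$ generate the line bundle $\det\cN$. So
this holds for all $A$ exactly when $\sigma^*\eta$ is regular. Therefore
$$
\fd_Z\subset\hJ_Z\iff\sigma_{\ssbull}\omega_{\tZ}=\omega_Z .
$$
By Kempf's criterion ([12], Sect.~11), $Z$ has rational singularities if
and only if it is Cohen-Macaulay and the right-hand side holds. Normality
need not be assumed here: duality and Grauert-Riemenschneider vanishing
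turn these two conditions into ${\bf R}\sigma_{\ssbull}\cO_{\tZ}=\cO_Z$. By
Theorem~2, the left-hand side is the condition on $\fd_Z$ in the statement.

\bigskip\bigskip
\centerline{\bf 4. Examples}

\bigskip\noindent
We apply the theorems in two situations where a resolution is explicit.

\medskip\noindent
{\bf 4.1.~Monomial ideals.}
Let $I$ be a monomial ideal with Newton polyhedron $P$, and let $\Gamma$ be
the smallest face of $P$ containing $(1,\dots,1)/\alpha'_f$. On a toric
resolution, the divisor of a primitive vector $v$ has $a_i=\sum_jv_j$ and
$m_i=\min_P\langle v,\cdot\rangle$. So $a_i=\alpha'_fm_i$ exactly when $v$
lies in the normal cone of $\Gamma$. The fan of the resolution subdivides
this cone. By Corollary~1, the multiplicity of $\alpha'_f$ is the
codimension of $\Gamma$.

\medskip\noindent
{\bf 4.2.~Cones.}
Let $Z\subset\bA^n$ be the cone over a nonempty smooth projective variety
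of pure codimension $c$, and assume that $I$ is generated by forms of
degree $d$. Blowing up the origin and then the proper transform of $Z$
gives a resolution. Its divisors have $(m_i,a_i)=(d,n)$ or $(1,c)$, and
divisors of the two kinds meet. Hence $\alpha'_f=\min\{c,n/d\}$. Its
multiplicity is $2$ if $n=cd$, and $1$ otherwise. Theorem~2 gives
$$
\hJ_Z=\fm^{cd-n+1}\cO_Z,
$$
where $\fm$ is the ideal of the origin and $\fm^j=\cO_X$ for $j\le0$.

Take $n=4$ and $c=d=2$. The cone over a twisted cubic has a rational
singularity, and the cone over an elliptic quartic curve does not. For both
of them the maximal root of $b_Z(s)$ is $0$, with multiplicity $2$.

For the cone over the rational normal curve of degree $e\ge3$, we have
$n=e+1$, $c=e-1$ and $d=2$. The maximal root of $b_Z(s)$ is then $(e-3)/2$.
So it is unbounded even for rational surface singularities.

\bigskip\bigskip
\centerline{\bf 5. Relation with earlier work}

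\bigskip\noindent
{\bf 5.1.~Multiplicities.}
For a single function, the multiplicity of the maximal root of $b_f(s)$ is
known to equal the order of the first pole of the archimedean zeta
function, see Davis, L\H{o}rincz and Yang [4]. This gives Corollary~1 for
$r=1$. Musta\c{t}\v{a} [16] expressed $b_f(s)$ through the single function
$\sum_jy_jf_j$, which offers another route to that corollary. Lemma (1.2)
for $r=1$ is [4], Cor.~2.7. L\H{o}rincz and Yang [15] study multiplicities
for a single function much further.

The two halves of Sect.~2 adapt classical arguments. The passage to a
resolution in (2.1) goes back to Kashiwara [11] and Lichtin [14]. The
integration by parts in (2.2) is Bernstein's method, in the spirit of
Koll\'ar [12], Sect.~10. For a reduced divisor and $\alpha=1$, the $\cJ_k$
are the weighted multiplier ideals of Olano [17]. Analytic ideals of a
similar kind were introduced by Chan [3].

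\medskip\noindent
{\bf 5.2.~Adjunction.}
The ideal $\pi_{\ssbull}\omega_{Y/X}(E-cD)$ used in (3.2) is the adjoint
ideal of Takagi [18]. Its restriction to $Z$ was studied in [18] and by
Eisenstein [8]. Theorem~3 is closely related to the inversion of adjunction
of de Fernex and Docampo [6] and Ishii [10], which compares the
Mather-Jacobian discrepancies of $Z$ with the discrepancies of $(X,I^c)$.
The idea of correcting by $\fd_Z$ in order to detect rational singularities
is due to [6].

\medskip\noindent
{\bf 5.3.~Remark.}
For a complete intersection, $\hJ_Z\otimes\omega_Z=
\sigma_{\ssbull}\omega_{\tZ}$, and Theorem~2 corresponds to [1], Thm.~3.
The restriction to $Z$ in our statement cannot be omitted. As formulated in
version~6 of [1], that theorem would imply $I\subset\cJ(X,(c-\vep)Z)$.
This fails for two general forms of degree $d\ge4$ in three variables,
where $\cJ(X,(2-\vep)Z)=\fm^{2d-3}$. The displayed formula there holds
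after adding $I$ to the ideal. We have not used that theorem.

\end{document}
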